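\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\CP}{\mathbb{CP}^{n+1}}
\newcommand{\CN}{\mathbb{C}^{n+1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wF}{\widetilde{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Spectral pairs and vanishing cycles]
{Spectral pairs, Alexander modules, \\ and Lefschetz vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U\subset\CN$ be the complement of a hypersurface which has isolated
singularities and is transversal at infinity. Liu and Maxim bounded the
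spectral pairs of the $n$-th Alexander module of $\U$ by local data and by
data at infinity. We deduce both bounds from one elementary exact sequence,
applied to two families of affine hypersurfaces. The proof needs neither
perverse sheaves nor mixed Hodge modules, and it removes a global term from
the local bound. We also give a short proof of the companion formula for the
boundary manifold of $\U$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 1$, let $f:\CN\to\C$ be a reduced polynomial of degree $d$, and write
$$D=f^{-1}(0),\qquad \U=\CN\setminus D,\qquad \Sigma={\rm Sing}(D).$$
The map $f:\U\to\C^*$ determines an infinite cyclic cover $\U^c$, whose
(co)homology groups are the Alexander modules of $\U$. They are modules over
$\Gamma=\Q[t,t^{-1}]$. This note gives a simpler proof of the main result of
Liu and Maxim \cite{LM}, which compares the mixed Hodge structure (MHS) on
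$H^n(\U^c)$ with those of two kinds of Milnor fibers. These are the local ones
$F_x$, for $x\in\Sigma$, and $F_\infty=\{f_d=1\}$, where $f_d$ is the leading
form of $f$.

Section 2 collects the classical facts that we need, and Section 3 contains
the proof. The boundary manifold is treated in Section 4.

\subsection{The Alexander module of the complement}

Libgober \cite{L94} proved that, for isolated singularities (including at
infinity), the Alexander polynomial of $\U$ divides the product of the local
ones, up to a power of $t-1$. In \cite{L96} he constructed a MHS of weights
$n$ and $n+1$ on the Alexander module. For $f$ transversal at infinity, Maxim
\cite{Max} showed that $t^d=1$ in degrees at most $n$. Dimca and Libgober
\cite{DL} then defined a canonical MHS in these degrees, which Liu \cite{Liu}
related to nearby cycles.

Suppose that a MHS $A$ carries a monodromy operator whose semisimple part is
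an automorphism of $A$ of finite order. For $\alpha\in[0,1)$, let
$h^{p,q}_\alpha(A)$ be the multiplicity of the eigenvalue $e^{2\pi i\alpha}$
on $Gr_F^pGr^W_{p+q}A_\C$. These numbers are the {\it spectral pairs} of $A$.
We write $A=A_1\oplus A_{\neq1}$ for the decomposition into unipotent and
non-unipotent parts, and we abbreviate $h^{p,q}_\alpha(H^n(X))$ to
$h^{p,q}_\alpha(X)$.

\begin{thm}\label{main}
Suppose that $f$ is transversal at infinity and that $\Sigma$ is finite. Then
$t^d=1$ on $H^n(\U^c)$, and the canonical MHS on this space is the direct sum
of $H^n(\U^c)_{\neq1}$ and $H^n(\U^c)_1$. The summands are polarizable pure
Hodge structures, the first of weight $n$ and the second of weight $n+1$.
For every $p$:
\begin{itemize}
\item[(a)] if $\alpha>0$, then
$$h^{p,n-p}_\alpha(\U^c)\leq\min\Big\{\sum_{x\in\Sigma}h^{p,n-p}_\alpha(F_x),\
h^{p,n-p}_\alpha(F_\infty)\Big\};$$
\item[(b)] for the eigenvalue $1$,
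$$h^{p,n+1-p}_0(\U^c)\leq\min\Big\{\sum_{x\in\Sigma}h^{p,n+1-p}_0(F_x),\
h^{p,n+1-p}_0(F_\infty)\Big\}.$$
\end{itemize}
\end{thm}

This implies \cite[Theorem 1.1]{LM}, in which the first entry of the minimum
in (b) has the additional term $h^{p,n+1-p}(H^n(D))$.

The proof in \cite{LM} starts from two monomorphisms of MHS, from $H^n(\U^c)$
to $H^n(F_\infty)$ and to $H^n(D,\psi_f\Q)$, which are quoted from
\cite{DL,Liu}. Most of the work lies in these two results. They rest on
Sabbah's specialization complex, Artin vanishing for perverse sheaves of
$\Gamma$-modules, Verdier duality and mixed Hodge modules.

We assume neither result. Our starting point is that a cycle which vanishes
over a {\it non-zero} critical value also vanishes in the infinite cyclic
cover. For a suitable family $Z\to\C$ of affine hypersurfaces, this gives an
exact sequence
$$0\to H^n(Z)\to H^n(Z^c)\to\bigoplus_{x\in{\rm Sing}(Z_0)}H^n(F_x),$$
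where $Z^c$ is the pull-back of $Z$ by the exponential map. Two families have
$Z^c=\U^c$. One is $f:\CN\to\C$, for which the left-hand group is zero. The
other is the Milnor fiber $\wF$ of the homogenization of $f$, for which
$Z_0=F_\infty$ and the right-hand group is zero. They give the two bounds.
Compatibility with the Hodge filtrations comes from restricting logarithmic
forms, and compatibility with the local weight filtrations follows from
$t^d=1$ and purity. The outside inputs are Ehresmann's theorem, Milnor's
theory of isolated critical points, Deligne's Hodge theory of smooth
varieties, and Steenbrink's description of the two filtrations on $H^n(F_x)$.

\begin{remark}
The closest earlier work on the topological side is by Dimca and N\'emethi
\cite[\S\S2--3]{DN}. They study $\U^c$ by lifting tubes around the special
fibers, prove that a general fiber carries all of $H_n(\U^c)$, and embed the
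$d$-fold cover of $\U$ in $\wF$. We use all three ideas. The isomorphism
$H^n(\U^c)\cong H^n(\wF)$ is due to Libgober \cite{L94}; see \cite[\S6]{Liu}
for its Hodge-theoretic form. Siersma \cite{Si} embedded $H^n(\wF)$ in the
cohomology of the transversal Milnor fibers, and Dimca and Saito \cite{DS}
obtained injections of this kind for MHS by means of mixed Hodge modules
(compare \cite{MM} for polynomial maps). These results offer another route to
the sharper form of (b), so we claim novelty only for the argument. A MHS on
Alexander modules of general smooth varieties is constructed in \cite{EGHMW},
where it is compared with the limit MHS for proper maps.
\end{remark}

\subsection{The Alexander module of the boundary manifold}

Let $M$ be the boundary of a regular neighborhood of $\CP\setminus\U$, and let
$M^c$ be its preimage in $\U^c$. Liu and Maxim \cite{LM15,LM} put a MHS on
$H^n(M^c)$, whose definition is recalled in Section 4. Their second result is
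the following.

\begin{thm}[{\cite[Theorem 1.4]{LM}}]\label{bdry}
Under the hypotheses of Theorem \ref{main}, there is an isomorphism of MHS
and of $\Gamma$-modules
$$H^n(M^c)_{\neq1}\cong H^n(F_\infty)_{\neq1}\oplus
\bigoplus_{x\in\Sigma}H^n(F_x)_{\neq1}.$$
Hence $h^{p,q}_\alpha(M^c)=h^{p,q}_\alpha(F_\infty)+
\sum_{x\in\Sigma}h^{p,q}_\alpha(F_x)$ whenever $\alpha>0$.
\end{thm}

Here we keep the localization idea of \cite{LM}, but show that the isomorphism
is simply the restriction map. This avoids their splitting and duality
arguments.

\medskip

\noindent{\it Convention:} (Co)homology has rational coefficients unless
others are indicated. The hypotheses of Theorem \ref{main} hold throughout.

\section{Preliminaries}

In this section we fix notation and recall the classical results used in the
proof.

\subsection{Coverings and monodromy}\label{cov}

Let $V\subset\CP$ be the closure of $D$, let $H_\infty$ be the hyperplane at
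infinity, and put $V_\infty=V\cap H_\infty$. {\it Transversality at infinity}
means that $H_\infty$ is transversal to the strata of a Whitney stratification
of $V$. A singular stratum meeting $H_\infty$ would then contain infinitely
many points of $\Sigma$. So $V$ is smooth along $V_\infty$ and transversal to
$H_\infty$ there. By Euler's formula, this says that
\begin{equation}\label{lead}
df_d(x)\neq0\quad\text{for all }x\neq0.
\end{equation}

We realize the infinite cyclic cover and its deck transformation as
$$\U^c=\{(x,s)\in\CN\times\C: f(x)=e^s\},\qquad t(x,s)=(x,s-2\pi i).$$
For each $m\geq1$, setting $z=e^{s/m}$ maps $\U^c$ to the smooth variety
$$\U_m=\{(x,z)\in\CN\times\C^*: f(x)=z^m\}.$$

Let $B_x$ be a Milnor ball at $x\in\Sigma$, and let $\varepsilon>0$ be small.
The subset $\{(y,s)\in\U^c: y\in B_x,\ |e^s|\leq\varepsilon\}$ is stable under
$t$. It deformation retracts onto the copy $s=\log\varepsilon$ of
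$F_x=B_x\cap f^{-1}(\varepsilon)$, and $t$ induces the local monodromy.
Restriction therefore defines a $\Gamma$-linear map
$$\iota:H^n(\U^c)\to\bigoplus_{x\in\Sigma}H^n(F_x).$$

Let $\widetilde f(x,u)=u^df(x/u)$ and $\wF=\{\widetilde f=1\}\subset\C^{n+2}$.
Then $\wF$ is smooth and $F_\infty=\wF\cap\{u=0\}$. On both $\wF$ and
$F_\infty$ the monodromy, again denoted by $t$, is multiplication by
$e^{2\pi i/d}$. The map
$$\rho:\U^c\to\wF,\qquad \rho(x,s)=e^{-s/d}(x,1),$$
commutes with $t$. If $d$ divides $m$, then $\rho$ factors through the
algebraic map $\U_m\to\wF$, $(x,z)\mapsto z^{-m/d}(x,1)$.

\subsection{Vanishing cycles}

\begin{definition}
A {\it family} is a hypersurface $Z=\{P=0\}\subset\CN\times\C$, where
$$P(x,u)=f_d(x)+\sum_{|a|<d}c_a(u)x^a,$$
the $c_a$ are entire functions, and $dP$ has no zero on $Z$. We write $Z_b$
for the fiber of $u:Z\to\C$ over $b$. The family is {\it algebraic} if $P$ is
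a polynomial.
\end{definition}

The closure $\overline Z\subset\CP\times\C$ is proper over $\C$, and
$\overline Z\setminus Z=V_\infty\times\C$. By \eqref{lead}, both
$\overline Z$ and $V_\infty\times\C$ are smooth over $\C$ at the points of
$V_\infty\times\C$. Since $u$ is constant on each connected component of its
critical locus, each component is a compact analytic subset of $\CN$, hence a
point. Thus only finitely many critical points lie over a bounded set, and an
algebraic family has finitely many in all. We denote the Milnor fiber of $u$
at a critical point $x$ by $F_x$.

The next lemma goes back to Lefschetz; compare \cite[\S5]{La} and \cite{Br}.

\begin{lem}\label{lef}
Let $Z$ be a family and let $b$ be a regular value of $u$.
\begin{itemize}
\item[(1)] The map $H_n(Z_b)\to H_n(Z)$ is onto.
\item[(2)] Let $Z$ be algebraic, and join $b$ to the critical values $c$ by
simple arcs $\gamma_c$ which meet only at $b$. Then the kernel is spanned by
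the images of the groups $H_n(F_x)$, transported to $Z_b$ along
$\gamma_{u(x)}$, where $x$ runs over all critical points.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Omega$ be an open disc containing $b$; in the algebraic case we allow
$\Omega=\C$. Take arcs $\gamma_c\subset\Omega$ as above for the critical
values $c\in\Omega$. Choose Milnor balls at the critical points over them, and
then small closed discs $\Delta_c$ around these values. Let $T_x$ be the part
of the ball at $x$ which lies over $\Delta_{u(x)}$. By Milnor \cite{Mi}, $T_x$
is contractible and $F_x$ is $(n-1)$-connected.

By Ehresmann's theorem for the pair $(\overline Z,V_\infty\times\C)$, the map
$u:Z\to\C$ is locally trivial over the regular values, and it is trivial over
$\Delta_c$ outside the balls. Retract $\Omega$ onto the union of $b$, the arcs
and the discs, and lift the retraction to $Z$. Excision gives
$$H_k(u^{-1}(\Omega),Z_b)\cong\bigoplus_{u(x)\in\Omega}H_k(T_x,F_x)
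\cong\bigoplus_{u(x)\in\Omega}\widetilde H_{k-1}(F_x).$$
For $k=n$ this is zero, and (1) follows by exhausting $\C$ with discs. Taking
$k=n+1$ and $\Omega=\C$ gives (2).
\end{proof}

\subsection{Hodge theory of Milnor fibers}

The cohomology of a smooth variety carries Deligne's functorial MHS \cite{De}.
Its subspace $F^p$ is the image of the hypercohomology of the logarithmic
forms of degree at least $p$ on a normal crossing compactification. Morphisms
of MHS are strict for both filtrations. In particular, a monomorphism
$A\hookrightarrow A'$ which commutes with the monodromies gives
$h^{p,q}_\alpha(A)\leq h^{p,q}_\alpha(A')$.

For $x\in\Sigma$, the filtrations of Steenbrink's MHS on $H^n(F_x)$ are as
follows; see \cite{St1} and \cite[\S2]{St3}, or the account in \cite[\S2]{FL}.

\begin{itemize}
\item[(W)] Let $N$ be the logarithm of the unipotent part of the monodromy.
Then $W_\bullet$ is the weight filtration of $N$, centered at $n$ on
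$H^n(F_x)_{\neq1}$ and at $n+1$ on $H^n(F_x)_1$. In particular, $\ker N$ lies
in $W_n$ on the first summand and in $W_{n+1}$ on the second.

\item[(F)] Take any sufficiently divisible $m$ and a semistable model
$Y\supset\U_m$. This is a smooth variety, proper over $\CN$, on which
$E=\{z=0\}=Y\setminus\U_m$ is a reduced normal crossing divisor and the
preimage $E_x$ of $x$ is a union of components of $E$. The cohomology of $F_x$
is the hypercohomology on $E_x$ of the complex of germs
$\sum_j\omega_j(\log z)^j$, where $\omega_j\in\Omega^\bullet_Y(\log E)$ and
$\log z=s/m$. Sending such a germ to the class of $\omega_0$ gives
$$H^n(F_x;\C)\cong\mathbb H^n\big(E_x,\Omega^\bullet_{Y/\C}(\log E)
\otimes\mathcal O_{E_x}\big).$$
By definition, $F^p$ is the image of the hypercohomology of the forms of
degree at least $p$.
\end{itemize}

The following fact is also Steenbrink's \cite{St2}. We include its short proof.

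\begin{lem}\label{pure}
The Hodge structures $H^n(F_\infty)_{\neq1}$ and $H^n(F_\infty)_1$ are pure
and polarizable, of weights $n$ and $n+1$ respectively.
\end{lem}

\begin{proof}
The projective closure $\overline F_\infty=F_\infty\cup V_\infty$ is smooth by
\eqref{lead}. The Gysin sequence
$$H^n(\overline F_\infty)\to H^n(F_\infty)\to H^{n-1}(V_\infty)(-1)$$
is $t$-equivariant, and its outer terms are polarizable of weights $n$ and
$n+1$. Since $t$ fixes $V_\infty$ pointwise, $H^n(F_\infty)_{\neq1}$ is a
quotient of the first term. The invariant classes in the first term come from
$\overline F_\infty/\langle t\rangle=\mathbb{CP}^n$. They vanish on
$F_\infty$, because $F_\infty\to\mathbb{CP}^n$ factors through
$\CN\setminus\{0\}\simeq S^{2n+1}$. So $H^n(F_\infty)_1$ embeds in the last
term.
\end{proof}

\section{Spectral pairs of the Alexander module of the complement}

\subsection{An exact sequence}

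If $Z=\{P=0\}$ is a family, then so is $Z^c=\{(x,s):P(x,e^s)=0\}$, and setting
$u=e^s$ maps $Z^c$ to $Z$. For small $\varepsilon>0$, we regard
$Z_\varepsilon$ also as the fiber of $Z^c$ over $\log\varepsilon$. It contains
the Milnor fibers of the critical points on $Z_0$.

\begin{prop}\label{key}
For every algebraic family $Z$, the sequence
$$\bigoplus_{x\in{\rm Sing}(Z_0)}H_n(F_x)\to H_n(Z^c)\to H_n(Z)\to0$$
is exact.
\end{prop}

\begin{proof}
Consider the maps $H_n(Z_\varepsilon)\to H_n(Z^c)\to H_n(Z)$. By Lemma
\ref{lef}(1), the first map and the composite are onto. So the second map is
onto, and its kernel is spanned by the images of the cycles in Lemma
\ref{lef}(2).

Take $\gamma_0=[0,\varepsilon]$ if $0$ is a critical value, and choose the
other arcs and discs inside $\C^*$. A cycle coming from a critical value
$c\neq0$ bounds in $u^{-1}(\gamma_c\cup\Delta_c)$. Continuing the logarithm
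from $\varepsilon$ along $\gamma_c$ lifts this set to $Z^c$, so the cycle is
already zero in $H_n(Z^c)$. Only the cycles coming from $Z_0$ remain.
\end{proof}

\begin{cor}\label{two}
The map $\iota$ is injective, and $\rho^*:H^n(\wF)\to H^n(\U^c)$ is bijective.
\end{cor}

\begin{proof}
For $P=f(x)-u$ we have $Z\cong\CN$ and $Z^c=\U^c$. Since $H_n(Z)=0$,
Proposition \ref{key} gives the first claim after dualizing.

For $P=\widetilde f(x,u)-1$ we have $Z=\wF$, and $Z_0=F_\infty$ contains no
critical point. So $H_n(Z^c)\to H_n(Z)$ is bijective. The substitution
$(x,s)\mapsto(e^{-s/d}x,-s/d)$ identifies $\U^c$ with $Z^c$, and it identifies
$\rho$ with the map $Z^c\to Z$.
\end{proof}

We transport Deligne's MHS from $H^n(\wF)$ to $H^n(\U^c)$ by $\rho^*$.

\begin{remark}
This is the canonical MHS used in \cite{DL,Liu,LM}. By
\cite[Theorem 1.5(ii)]{DL} and strictness, that structure is characterized by
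the property that $H^n(\U_d)\to H^n(\U^c)$ is an epimorphism of MHS. To check
this property for ours, put $G=f^{-1}(\varepsilon)$ and consider
$$H^n(\wF)\to H^n(\U_d)\to H^n(\U^c)\hookrightarrow H^n(G).$$
The last map is injective by Lemma \ref{lef}(1), and the first two compose to
$\rho^*$. As $G\to\U_d$ and $\U_d\to\wF$ are algebraic, $H^n(\U^c)$ is a
sub-MHS of $H^n(G)$, and it is the image of the morphism
$H^n(\U_d)\to H^n(G)$.
\end{remark}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Since $F_\infty$ is a regular fiber of the family $\wF$, Lemma \ref{lef}(1)
gives an injection
$$H^n(\U^c)\cong H^n(\wF)\hookrightarrow H^n(F_\infty).$$
It is induced by an equivariant inclusion of varieties, so it is a morphism of
MHS commuting with $t$. This proves that $t^d=1$ and gives the bounds by
$F_\infty$. The assertions on weights and polarizability follow from Lemma
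\ref{pure}.

The map $\iota$ is injective and commutes with the monodromies. For the local
bounds it therefore suffices to show that each component
$\iota_x:H^n(\U^c)\to H^n(F_x)$ preserves the two filtrations.

As $t^d=1$, the image of $\iota_x$ is killed by $N$. By (W), $\iota_x$ then
sends $H^n(\U^c)_{\neq1}$ into $W_n$ and $H^n(\U^c)_1$ into $W_{n+1}$. These
summands are pure of weights $n$ and $n+1$, so $\iota_x$ preserves $W_\bullet$.

Now take $m$ and $Y$ as in (F), with $m$ divisible by $d$. Then
$\iota_x\circ\rho^*$ is the composite
$$H^n(\wF)\to H^n(\U_m)\to H^n(F_x).$$
The first map comes from a morphism of varieties. Compute $H^n(\U_m;\C)$ on a
normal crossing compactification $\overline Y\supset Y$ of $\U_m$. By (F), the
second map is induced by restricting logarithmic forms from $\overline Y$ to
$Y$ and taking their classes in
$\Omega^\bullet_{Y/\C}(\log E)\otimes\mathcal O_{E_x}$. This does not change
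the degree of a form, so $\iota_x$ preserves $F^\bullet$.
\end{proof}

\section{Spectral pairs of the Alexander module of the boundary manifold}

\subsection{The mixed Hodge structure}

Put $K=V\cup H_\infty$ and $H^\circ=H_\infty\setminus V$. Let
$\pi:\U^c\to\CP$ be the projection, and consider the complex of sheaves of
$\Gamma$-modules
$$\Psi=(R\pi_*\Q)|_K.$$
The regular neighborhoods of $K$ form a fundamental system of neighborhoods,
and after removing $K$ they are homotopy equivalent to $M$. Hence
$H^*(M^c)=H^*(K,\Psi)$.

On $D$, the complex $\Psi$ is by definition the nearby cycle complex
$\psi_f\Q$. On $H^\circ$ it is $\nu_*\Q_{F_\infty}$, where
$\nu:\wF\to\CP\setminus V$ is the natural $d$-fold covering. Indeed,
$\pi=\nu\circ\rho$, and $(R\rho_*\Q)|_{F_\infty}=\Q$ because, near $F_\infty$,
the map $\rho$ is the exponential in the local coordinate $u$. Restriction to
$H^\circ\sqcup\Sigma$ thus gives a $\Gamma$-linear map
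$$r:H^n(M^c)\to H^n(F_\infty)\oplus\bigoplus_{x\in\Sigma}H^n(F_x).$$

In \cite{LM15,LM}, the MHS on $H^n(M^c)$ is defined by choosing a structure of
shifted mixed Hodge module on $\Psi$ which extends the standard ones on
$\psi_f\Q$ and $\nu_*\Q_{F_\infty}$.\footnote{There $\Psi$ appears as the
peripheral complex shifted by one. The two are identified by the exact
sequence of local systems on $\U$ with stalks
$0\to\Gamma\to\Q((t))\oplus\Q((t^{-1}))\to\prod_{k\in\mathbb Z}\Q t^k\to0$.
The derived direct image of the middle term vanishes on $K$, because the local
Alexander modules are torsion. At smooth points of $V$, this torsion property
is checked in the proof below.}
For any such choice, $r$ is a morphism of MHS by construction. We use nothing
else about this definition, and what remains to be proved is topological.

\subsection{The non-unipotent part}

\begin{proof}[Proof of Theorem \ref{bdry}]
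Let $a:H^\circ\sqcup\Sigma\hookrightarrow K$ be the inclusion. The map $r$ is
induced by $\Psi\to Ra_*a^*\Psi$. The cone $C$ of this morphism has zero stalk
cohomology on $H^\circ\sqcup\Sigma$.

Any other point $y\in K$ is a smooth point of $V$. On a small polydisc $B$
around $y$ there are coordinates with $V=\{z_1=0\}$ such that either $f=z_1$,
or $H_\infty=\{z_2=0\}$ and $f=z_1z_2^{-d}$. The stalks of $\Psi$ and
$Ra_*a^*\Psi$ at $y$ are computed by the cohomology of $\pi^{-1}(B)$ and of
$\nu^{-1}(B\cap H^\circ)$; the latter space is empty in the first case. On
both spaces, one full clockwise rotation of $z_1$ lifts to a homotopy from the
identity to $t$. So $t$ acts trivially on the cohomology of both stalks, and
$(t-1)^2$ kills the cohomology sheaves of $C$.

By the hypercohomology spectral sequence, a power of $t-1$ kills $H^*(K,C)$,
and therefore also the kernel and the cokernel of $r$. Hence $r$ is bijective
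on the non-unipotent parts. A bijective morphism of MHS is an isomorphism,
which completes the proof.
\end{proof}

\end{document}
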